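\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\Tg{T_\gamma}
\def\Lg{\Lambda_\gamma}
\def\dg{\,d\gamma}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\bP{\overline{\Phi}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}

\title[Sharp stability of the Kohler-Jobin inequality]{Sharp dimension-free stability of the Gaussian Kohler-Jobin inequality, via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herscovici and Livshyts proved that half-spaces minimize the Gaussian principal frequency when the Gaussian torsional rigidity is fixed. We show that the deficit in this inequality controls the square of a natural distance to half-spaces. The exponent $2$ is optimal and the constant does not depend on the dimension. The result holds for all open sets, for the Gaussian $p$-Laplacian with any $1<p<\infty$, and for the generalized torsional rigidities. We deduce the equality cases, and sharp stability of the Gaussian Faber-Krahn and Saint-Venant inequalities. The same argument gives the classical Kohler-Jobin inequality in sharp quantitative form.
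\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$, and let $\mu$ be the standard Gaussian measure $\gamma$ or the Lebesgue measure on $\Rn$. For an open set $K$, let $W_0^{1,p}(K,\mu)$ be the closure of $C_c^\infty(K)$ in $W^{1,p}(\Rn,\mu)$. The principal frequency of $K$ is
$$\Lambda_\mu(K)=\inf_{v\in W_0^{1,p}(K,\mu)}\frac{\int|\nabla v|^p\,d\mu}{\int|v|^p\,d\mu},$$
and its generalized torsional rigidity with parameter $\alpha$ is
\begin{equation}\label{Q}
Q_\alpha(K)=\frac1{p-1}\sup_{v\in W_0^{1,p}(K,\mu)}\int\big(pv+\alpha|v|^p-|\nabla v|^p\big)\,d\mu .
\end{equation}
We write $T_\mu(K)=Q_0(K)$. For $p=2$ this is the usual torsional rigidity. In the Lebesgue case we drop the index $\mu$.

P\'olya and Szeg\H{o} conjectured that balls minimize $\Lambda$ when $T$ is fixed. This was proved by Kohler-Jobin \cite{KJ} for $p=2$ and by Brasco \cite{Brasco} for all $p$. Herscovici and Livshyts \cite{HL} proved the Gaussian analogue for $p=2$: if $H$ is a half-space and $\Tg(K)=\Tg(H)$, then $\Lg(K)\geq\Lg(H)$. Chiacchio, Ferone, Mercaldo and Wang \cite{CFMW} extended this to all $p$, with $Q_\alpha$ in place of $\Tg$. They point out that their method does not seem to identify the equality cases.

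We are not aware of any stability estimate for the Gaussian inequality. For the Lebesgue measure and $p=2$, Amato et al.\ \cite{Amato} recently bounded the Kohler-Jobin deficit from below by the \emph{fourth} power of a distance to balls (a resolvent distance, or the distance associated with $\gamma$-convergence). They also showed that the deficit does not control the Fraenkel asymmetry. The same obstruction occurs in Gauss space: adding many tiny balls to a half-space can change its measure substantially, while $\Lg$ stays the same and $\Tg$ hardly moves.

We therefore use torsional rigidity in place of measure in the definition of asymmetry. For a unit vector $\omega$, set $H_{\omega,s}=\{\langle x,\omega\rangle>s\}$ and $H_s=\{x_1>s\}$, and define
$$\A_s(K)=\inf_{|\omega|=1}\big(\Tg(H_s)-\Tg(K\cap H_{\omega,s})\big).$$
This quantity controls $\inf_\omega\gamma(H_{\omega,s}\setminus K)$, see Lemma \ref{half}. If $\Tg(K)\le\Tg(H_s)$, it also controls the distance between the torsion functions $u_K$ and $u_H$, where $H=H_{\omega,s}$. Indeed $u_{K\cap H}\le\min(u_K,u_H)$, so
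\begin{equation}\label{L1}
\|u_K-u_H\|_{L^1}\le 2\big(\Tg(H)-\Tg(K\cap H)\big).
\end{equation}

\begin{theorem}\label{main}
Let $1<p<\infty$, $s\in\R$ and $0\le\alpha<\Lg(H_s)$. There is $c=c(p,s,\alpha)>0$ such that, for every $n$ and every open set $K\subset\Rn$ with $Q_\alpha(K)\le Q_\alpha(H_s)$,
$$\Lg(K)\ \ge\ \Lg(H_s)+c\,\A_s(K)^2 .$$
For $n\geq2$ the exponent $2$ cannot be lowered.
\end{theorem}

The case $p=2$, $\alpha=0$ strengthens the theorem of \cite{HL}. Negative $\alpha$ need no separate treatment: by the monotonicity in $\alpha$ proved in \cite{CFMW}, the hypothesis for some $\alpha<0$ implies the hypothesis for $\alpha=0$. We do not determine the best dependence of $c$ on $s$.

\begin{corollary}\label{equal}
In the setting of Theorem \ref{main}, $\Lg(K)=\Lg(H_s)$ if and only if $K$ is some $H_{\omega,s}$ with a set of zero $p$-capacity removed.
\end{corollary}

\begin{corollary}\label{FK}
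There is $c=c(p,s)>0$ such that, for every $n$ and every open $K\subset\Rn$ with $\gamma(K)=\gamma(H_s)$,
$$\min\big\{\Lg(K)-\Lg(H_s),\ \Tg(H_s)-\Tg(K)\big\}\ \ge\ c\inf_{|\omega|=1}\gamma(K\triangle H_{\omega,s})^2 .$$
For $n\ge2$ the exponent is optimal for both deficits.
\end{corollary}

For $p=2$, Carbotti, Cito, La Manna and Pallara \cite{CCLP} proved the Faber-Krahn part with exponent $3$. The sharp Lebesgue counterparts are due to Brasco, De Philippis and Velichkov \cite{BDV} and to Fusco and Zhang \cite{FZ}.

Our proof also applies to the Lebesgue measure.

\begin{theorem}\label{leb}
Let $n\ge2$, $1<p<\infty$, let $B\subset\Rn$ be a ball, and let $0\le\alpha<\Lambda(B)$. There is $c=c(n,p,\alpha,|B|)>0$ such that every open $K\subset\Rn$ with $Q_\alpha(K)\le Q_\alpha(B)$ satisfies
$$\Lambda(K)\ \ge\ \Lambda(B)+c\inf_{x\in\Rn}\big(T(B)-T(K\cap(B+x))\big)^2 .$$
The exponent $2$ cannot be lowered.
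\end{theorem}

By \eqref{L1}, the classical Kohler-Jobin deficit thus controls the square of the $L^1$ distance between torsion functions, to be compared with the fourth power in \cite{Amato}.

Several ingredients of the proof come from earlier work. We differentiate $Q_\alpha$ in $\alpha$ as in \cite{CFMW}, an approach that goes back to Kohler-Jobin. We compare level sets in the manner of Talenti \cite{Talenti} and Chiti \cite{Chiti}. We combine a strong isoperimetric inequality with control of the gradient on level surfaces, as Guerra, Machado and Ramos \cite{GMR} did for the Euclidean Saint-Venant inequality. The difficulty specific to our problem is that the deficit sees the level $t$ only with a weight proportional to $t$, which vanishes at $\partial K$. Lemma \ref{layer} overcomes this by using the equation a second time, in the spirit of the Littlewood-Paley identity for harmonic functions.

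Section 2 contains preliminaries. In Section 3 we compare the distribution of the generalized torsion function with that of a half-space. In Section 4 we turn this comparison into geometric information and prove Theorem \ref{main} and its corollaries. Section 5 treats the Lebesgue case.

\section{Preliminaries}

\subsection{General}
Put $e=(1,0,\dots,0)$, $\varphi(r)=(2\pi)^{-1/2}e^{-r^2/2}$ and $\bP(r)=\gamma(H_r)$, and let $I=\varphi\circ\bP^{-1}$ be the isoperimetric profile. For a set $E$ of finite perimeter, let $\nu$ be its inner normal and $\gamma_\partial$ the Gaussian surface measure. Set
$$P(E)=\gamma_\partial(\partial^*E),\qquad b(E)=\int_Ex\dg=\int_{\partial^*E}\nu\,d\gamma_\partial .$$
Then $|b(E)|\le I(\gamma(E))\le P(E)$. We shall use the following strong form of the isoperimetric inequality.

\begin{theorem}[Barchiesi, Brancolini, Julin \cite{BBJ}]\label{BBJ}
There is an absolute constant $C_0$ such that, if $\gamma(E)=\bP(r)$, then
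$$\varphi(r)-|b(E)|\le C_0(1+r^2)\big(P(E)-\varphi(r)\big).$$
\end{theorem}

The Ehrhard rearrangement of $0\le u\in W^{1,p}(\Rn,\gamma)$ is the function $a(x_1)$, with $a$ non-decreasing, that has the same distribution as $u$. By Ehrhard's principle (\cite{Ehr}; see also \cite[Theorem 2.1]{CFMW}), $a$ is locally absolutely continuous and $\int (a')^p\varphi\le\int|\nabla u|^p\dg$. In particular
\begin{equation}\label{SV}
\gamma(K)\le\gamma(H_s)\quad\Longrightarrow\quad Q_\alpha(K)\le Q_\alpha(H_s).
\end{equation}
If $\theta$ is the angle between $\omega$ and $e$, the classical formula for bivariate normal probabilities gives
\begin{equation}\label{angle}
\gamma(H_r\setminus H_{\omega,r})=\frac1{2\pi}\int_0^\theta \exp\Big(-\frac{r^2}{1+\cos t}\Big)dt\ \ge\ \frac{\exp(-r^2)}{4\pi}\,|\omega-e| .
\end{equation}

For $\xi\in\Rn$ and $z\ge0$, let
$$J(\xi)=|\xi|^{p-2}\xi,\qquad F(\xi)=|\xi|^p-p\langle\xi,e\rangle+p-1,\qquad \psi(z)=z^p-pz+p-1 .$$
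Thus $\psi(z)=F(ze)$ and $F(\xi)=\psi(|\xi|)+p(|\xi|-\langle\xi,e\rangle)$. By strict convexity, $F(\xi)$ is comparable to $|\xi-e|^2$ when $|\xi-e|\le\frac12$, and to $1+|\xi|^p$ otherwise. This is a two-dimensional statement, so the constants depend only on $p$. Consequently, with $F=F(\xi)$,
\begin{equation}\label{elem}
\begin{gathered}
|J(\xi)-e|+\big||\xi|^p-1\big|\le C(\sqrt F+F),\qquad |\xi|^p\le C(1+F),\\
0\le\langle J(\xi)-e,\xi-e\rangle\le CF .
\end{gathered}
\end{equation}

\subsection{The generalized torsion function}
We recall some standard facts, see \cite[Section 3]{CFMW}. Let $K$ be a non-empty open set with $\gamma(K)<1$. The function $\beta\mapsto Q_\beta(K)$ is convex, is finite exactly when $\beta<\Lg(K)$, and tends to infinity as $\beta\uparrow\Lg(K)$. For $0\le\beta<\Lg(K)$ the supremum in \eqref{Q} is attained at a unique $u\ge0$, the generalized torsion function. With $f(t)=1+\beta t^{p-1}$, it satisfies
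\begin{equation}\label{weak}
\int\langle J(\nabla u),\nabla v\rangle\dg=\int f(u)v\dg\qquad\text{for all }v\in W_0^{1,p}(K,\gamma),
\end{equation}
and
\begin{equation}\label{deriv}
Q_\beta(K)=\int u\dg,\qquad \frac{d}{d\beta}Q_\beta(K)=\frac1{p-1}\int u^p\dg .
\end{equation}
If $K$ is bounded, so is $u$. Since $f\ge1$, a maximizer cannot vanish on a non-empty open subset of $K$. We also recall that a Sobolev function $v$ with $|v|\le Cu$ belongs to $W_0^{1,p}(K,\gamma)$.

\subsection{Half-spaces}
From now on we fix $s\in\R$ and $0\le\bar\beta<\Lg(H_s)$, and take $0\le\beta\le\bar\beta$. The letters $c,C$ denote positive constants depending only on $p,s,\bar\beta$.

By Fubini's theorem, $\Lg(H_s)$ and $Q_\beta(H_s)$ do not depend on $n$, and the generalized torsion function of $H_s$ has the form $g(x_1)$. Here $g=0$ on $(-\infty,s]$, and \eqref{weak} gives
\begin{equation}\label{ode}
g'(r)^{p-1}\varphi(r)=\int_r^\infty f(g)\varphi\qquad(r\ge s).
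\end{equation}
Testing \eqref{weak} with $g$ shows that $(\Lg(H_s)-\beta)\|g\|_p^p\le\|g\|_p$. Hence $\|g\|_p\le C$, and
\begin{equation}\label{gprime}
c\le g'\le C\quad\text{on }[s,s+8].
\end{equation}
For $\beta=0$ we write $w$ instead of $g$. Then $(w')^{p-1}=R:=\bP/\varphi$ on $[s,\infty)$, and $\Tg(H_s)=\int_s^\infty R^{p/(p-1)}\varphi$. Note that $R$ and $R'=rR-1$ are bounded on $[s,\infty)$.

\begin{lemma}\label{half}
For $0\le\tau\le1$ and every open $K$,
\begin{enumerate}
\item $Q_\beta(H_{s+\tau})\ge Q_\beta(H_s)-C\tau$;
\item $\Lg(H_{s+\tau})\ge\Lg(H_s)+c\tau$;
\item $\gamma(H_s\setminus K)\le C\big(\Tg(H_s)-\Tg(K\cap H_s)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use $(g-g(s+\tau))_+$ in \eqref{Q}. The gradient term does not increase, and the other two terms lose at most $p\,g(s+\tau)\int f(g)\varphi\le C\tau$.

(2) Let $v\geq0$ be the first eigenfunction of $(s+\tau,\infty)$, with $\int v^p\varphi=1$. Its energy is at most $\Lg(H_{s+1})$. By compactness of the embedding $W^{1,p}(\R,\gamma)\subset L^p(\R,\gamma)$, we have $\int v^{p-1}\varphi\ge c_0>0$ uniformly in $\tau$. The test function $v+\theta\min\{(r-s)_+,\tau\}$ gives
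$$\Lg(H_s)(1+pc_0\theta\tau)\le\Lg(H_{s+\tau})+\theta^p\tau .$$
Now take $\theta>0$ small.

(3) Define $s'\in[s,\infty]$ by $\bP(s')=\gamma(K\cap H_s)$. By \eqref{SV},
$$\Tg(H_s)-\Tg(K\cap H_s)\ge\int_s^{s'}R^{p/(p-1)}\varphi\ge c\min\{s'-s,1\}\ge c\,\gamma(H_s\setminus K).\qedhere$$
\end{proof}

\section{Comparison of level sets}

Let $K$ be a bounded open set with $\beta<\Lg(K)$, let $u$ be its generalized torsion function, and let $a(x_1)$ be the Ehrhard rearrangement of $u$. For $t>0$ put
$$m(t)=\gamma(\{u>t\}),\qquad \ell(t)=\int_{\{u>t\}}f(u)\dg .$$
Let $m_H,\ell_H$ be the same quantities for $g(x_1)$. With $t_0=g(s+6)$, we measure the discrepancy between $u$ and $g$ by
$$\D=\int_0^{t_0}\Big(|m(t)-m_H(t)|+t\,\big(\ell(t)-\ell_H(t)\big)_+\Big)dt .$$

\begin{lemma}\label{cross}
For almost every $r$,
\begin{equation}\label{talenti}
a'(r)^{p-1}\varphi(r)\le\int_r^\infty f(a)\varphi .
\end{equation}
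If $a(r_1)\le g(r_1)$ for some $r_1>s$, then $g-a$ is non-decreasing on $[r_1,\infty)$.
\end{lemma}
\begin{proof}
For $r<r'$, let $v=\min\{u,a(r')\}-\min\{u,a(r)\}$. By Ehrhard's principle and \eqref{weak},
$$\int_r^{r'}(a')^p\varphi\le\int|\nabla v|^p\dg=\int f(u)v\dg\le\big(a(r')-a(r)\big)\int_r^\infty f(a)\varphi .$$
Dividing by $r'-r$ and letting $r'\downarrow r$ gives \eqref{talenti}.

Let $\theta=\sup_{[r_1,\infty)}a/g$, which is finite, and suppose that $\theta>1$. On $[r_1,\infty)$ we have $f(a)\le\theta^{p-1}f(g)$, so $a'\le\theta g'$ by \eqref{ode} and \eqref{talenti}. Hence $a\le\theta g-(\theta-1)g(r_1)$ there. At points where $a>g$ we have $g\le\|a\|_\infty$, and so
$$a/g\le\theta-(\theta-1)g(r_1)/\|a\|_\infty .$$
This contradicts the definition of $\theta$. Thus $a\le g$ on $[r_1,\infty)$, and \eqref{ode}, \eqref{talenti} give $a'\le g'$ there.
\end{proof}

\begin{prop}\label{compare}
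If $Q_\beta(K)\le Q_\beta(H_s)$, then
$$\delta:=\int g^p\varphi-\int u^p\dg\ \ge\ c\,\D .$$
\end{prop}
\begin{proof}
Let
$$D(t)=\int_t^\infty(m_H-m)=\int\big((g-t)_+-(a-t)_+\big)\varphi .$$
By \eqref{deriv}, $D(0)\ge0$. Suppose that $m(t)<m_H(t)$ for some $t>0$. Then $t=g(r)$ with $r>s$, and $m(t)=\bP(r')$ with $r<r'\le\infty$. Moreover $a\le t$ up to $r'$, and $a(r')=t$ if $r'$ is finite. By Lemma \ref{cross}, $g-a$ is non-negative and non-decreasing on $[r,\infty)$. This has two consequences.

First, $m\le m_H$ on $[t,\infty)$. So $m_H-m$ changes sign at most once, from negative to positive. Since $D(0)\geq0$, it follows that $D\ge0$ everywhere. By Fubini's theorem,
\begin{equation}\label{delta}
\delta=p(p-1)\int_0^\infty t^{p-2}D(t)\,dt\ \ge 0 .
\end{equation}

Second, $(g-t)_+-(a-t)_+$ equals $g-g(r)$ on $(r,r')$ and is at least $g(r')-g(r)$ on $(r',\infty)$. If $r\le s+7$, then \eqref{gprime} gives
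$$D(t)\ge\int_r^{r'}g'\,\bP\ge c\min\{r'-r,1\}\ge c\,\big(m_H(t)-m(t)\big).$$

Therefore $(m_H-m)_+\le CD$ on $(0,t_1)$, where $t_1=g(s+7)$. In particular $D'\ge-CD$ there, and by \eqref{delta},
$$\sup_{[0,t_0]}D\le C\int_{t_0}^{t_1}D\le C\delta .$$
It follows that
$$\int_0^{t_0}|m-m_H|=2\int_0^{t_0}(m_H-m)_++D(t_0)-D(0)\le C\delta .$$
Finally, $\ell(t)=f(t)m(t)+\int_t^\infty f'm$, and likewise for $\ell_H$. Hence
$$\ell(t)-\ell_H(t)=f(t)\big(m(t)-m_H(t)\big)-f'(t)D(t)-\int_t^\infty f''D .$$
We have $f'D\ge0$, and $|f''(\sigma)|\le C\sigma^{p-2}/t$ for $\sigma\ge t$. So for $t\le t_0$ the right-hand side is at most $C|m(t)-m_H(t)|+C\delta/t$, which completes the proof.
\end{proof}

\section{From the level sets to the domain, and the proof of Theorem \ref{main}}

We keep the notation of Section 3. The main step is the following estimate.

\begin{theorem}\label{key}
$\A_s(K)^2\le C\D$.
\end{theorem}

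Since $\A_s(K)\le\Tg(H_s)$, it suffices to assume $\D\le\eps^2$, with $\eps>0$ smaller than a suitable constant, and to prove $\A_s(K)\le C\eps$. Define
$$\rho=g^{-1}(\min\{u,t_0\})\in[s,s+6],\qquad E_r=\{\rho>r\}=\{u>g(r)\}\quad(s<r<s+6).$$
Outside $K$ we have $\rho=s$. If $K$ were $H_s$, then $\rho$ would be a truncation of $x_1$. For a unit vector $\omega$, put
$$\Delta_\omega(r)=P(E_r)-\langle b(E_r),\omega\rangle+|\gamma(E_r)-\bP(r)| .$$
Let $\Delta(r)=\min_\omega\Delta_\omega(r)$, and let $\omega(r)$ be a minimizer. Note that
\begin{equation}\label{excess}
P(E_r)-\langle b(E_r),\omega\rangle=\tfrac12\int_{\partial^*E_r}|\nu-\omega|^2d\gamma_\partial .
\end{equation}
Since $\bP(r)$ stays in a compact subset of $(0,1)$, we have
\begin{equation}\label{Ilip}
|I(\gamma(E_r))-\varphi(r)|\le C|\gamma(E_r)-\bP(r)| .
\end{equation}
Together with the isoperimetric inequality, this gives
\begin{equation}\label{strong}
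\int_{E_r\triangle H_{\omega,r}}|\langle x,\omega\rangle-r|\dg=\varphi(r)-\langle b(E_r),\omega\rangle-r\big(\bP(r)-\gamma(E_r)\big)\le C\Delta_\omega(r).
\end{equation}
Splitting according to whether $|\langle x,\omega\rangle-r|$ is smaller than $\sqrt{\Delta_\omega(r)}$, we obtain
\begin{equation}\label{fraenkel}
\gamma(E_r\triangle H_{\omega,r})\le C\sqrt{\Delta_\omega(r)} .
\end{equation}

\subsection{Each level set is close to some half-space}
Let $\chi(r)=\min\{r-s,\,s+6-r\}$.

\begin{lemma}\label{levels}
$\displaystyle\int\chi(\rho)\,\psi(|\nabla\rho|)\dg+\int_s^{s+6}\chi(r)\Delta(r)\,dr\le C\eps^2$.
\end{lemma}
\begin{proof}
Integrals in $r$ are over $(s,s+6)$. By \eqref{gprime}, the change of variables $t=g(r)$ affects $\D$ only by a bounded factor. By \eqref{ode}, $\ell_H(g(r))=g'(r)^{p-1}\varphi(r)$. Testing \eqref{weak} with $v=\int_s^\rho\chi\,(g')^{1-p}$, we get
$$\int\chi(\rho)|\nabla\rho|^p\dg=\int\chi\,(g')^{1-p}\,\ell(g)\,dr\le\int\chi\varphi\,dr+C\eps^2 .$$
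Next,
$$\int\chi(\rho)\dg=\int\chi'(r)\gamma(E_r)\,dr\le\int\chi\varphi\,dr+C\eps^2 .$$
By the co-area formula and \eqref{Ilip},
$$\int\chi(\rho)|\nabla\rho|\dg\ge\int\chi\,\big(P(E_r)-I(\gamma(E_r))\big)dr+\int\chi\varphi\,dr-C\eps^2 .$$
Combine these with the coefficients $1$, $p-1$ and $-p$. The terms $\int\chi\varphi$ cancel, and
$$\int\chi(\rho)\psi(|\nabla\rho|)\dg+p\int\chi\,\big(P(E_r)-I(\gamma(E_r))\big)dr\le C\eps^2 .$$
It remains to note that
$$I(\gamma(E_r))-|b(E_r)|\le C\big(P(E_r)-I(\gamma(E_r))\big)+C|\gamma(E_r)-\bP(r)| .$$
This follows from Theorem \ref{BBJ} if $|\gamma(E_r)-\bP(r)|\le\frac12\min\{\bP(s+6),1-\bP(s)\}$. Otherwise it is trivial, because $I\le1$.
\end{proof}

\subsection{One direction works for all levels}
Choose $r_*\in(s+4,s+5)$ with $\Delta(r_*)\le C\eps^2$, and rotate $K$ so that $\omega(r_*)=e$. Let
$$S=\{x:\ \rho(x)<x_1<s+4\}.$$

\begin{lemma}\label{direction}
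For every $r\in(s,r_*)$,
\begin{equation}\label{ray}
\gamma(H_r\setminus E_r)\le C\eps/\sqrt{r-s}.
\end{equation}
Moreover,
\begin{gather}
\int_S(x_1-\rho)\dg\le C\eps,\label{i}\\
\int_S(\rho-s)F(\nabla\rho)\dg\le C\eps^2,\label{ii}\\
\gamma\big(\{x_1>s+\tfrac74,\ \rho<s+1\}\big)\le C\eps^2 .\label{iii}
\end{gather}
\end{lemma}
\begin{proof}
On almost every line parallel to $e$, the function $\rho$ is absolutely continuous in $y=x_1$. On such a line, let $L$ be the length of $\{y\in(r_*,r_*+1):\rho\le r_*\}$, and let
$$N=\int_r^{r_*+1}(|\nabla\rho|-1)_+\one_{\{r<\rho<r_*\}}\,dy .$$
If $L<1$, there is $y_*\in[r_*,r_*+L]$ with $\rho(y_*)\ge r_*$. For any $y\in(r,r_*)$ with $\rho(y)\le r$, we then have
$$r_*-r\le\int_y^{y_*}|\nabla\rho|\one_{\{r<\rho<r_*\}}\le y_*-y+N,$$
so $y\le r+L+N$. Hence the length of $\{y\in(r,r_*):\rho\le r\}$ is at most $5(L+N)$, a bound which is trivial when $L=1$.

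We integrate over the lines. Since $\varphi$ is comparable to $1$ on $[s,s+6]$, and $H_{r_*}\setminus E_r\subset H_{r_*}\setminus E_{r_*}$, we get
$$\gamma(H_r\setminus E_r)\le C\gamma(H_{r_*}\setminus E_{r_*})+C\int_{H_s\cap\{r<\rho<r_*\}}(|\nabla\rho|-1)_+\dg .$$
The first term is at most $C\eps$ by \eqref{fraenkel}. We have $(z-1)_+\le C(\sqrt{\psi(z)}+\psi(z))$, and $\chi\ge(r-s)/5$ on $(r,r_*)$. So by Lemma \ref{levels} and the Cauchy-Schwarz inequality, the second term is at most $C\eps/\sqrt{r-s}+C\eps^2/(r-s)$. As the left-hand side is bounded, \eqref{ray} follows. Integrating it over $r\in(s,s+4)$ gives \eqref{i}.

By \eqref{angle}, \eqref{fraenkel} and \eqref{ray},
\begin{equation}\label{omega}
|\omega(r)-e|\le C\gamma(H_r\setminus E_r)+C\gamma(E_r\setminus H_{\omega(r),r})\le \frac{C\eps}{\sqrt{r-s}}+C\sqrt{\Delta(r)} .
\end{equation}
Since $\Delta_e(r)=\Delta(r)+\frac12|b(E_r)|\,|\omega(r)-e|^2$, Lemma \ref{levels} yields
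\begin{equation}\label{De}
\int_s^{r_*}(r-s)\Delta_e(r)\,dr\le C\eps^2 .
\end{equation}
By the co-area formula,
\begin{equation}\label{co}
\int_S(\rho-s)\big(|\nabla\rho|-\partial_1\rho\big)\dg\le\frac12\int_s^{s+4}(r-s)\int_{\partial^*E_r\cap\{x_1<s+4\}}|\nu-e|^2d\gamma_\partial\,dr .
\end{equation}
This is at most $C\eps^2$ by \eqref{excess} and \eqref{De}. Adding the bound for $\psi(|\nabla\rho|)$ from Lemma \ref{levels}, we get \eqref{ii}.

Finally, by \eqref{De} there is $r\in(s+1,s+\frac32)$ with $\Delta_e(r)\le C\eps^2$. The set in \eqref{iii} is contained in $H_r\setminus E_r$, and $x_1-r\ge\frac14$ on it. So \eqref{iii} follows from \eqref{strong}.
\end{proof}

\subsection{The boundary layer}
The weight in \eqref{ii} vanishes outside $K$. The next lemma removes this weight. Since $F(0)=p-1$, the resulting estimate sees the complement of $K$ as well.

\begin{lemma}\label{layer}
$\displaystyle\int_{\{\rho+\eps\le x_1\le s+3\}}F(\nabla\rho)\dg\le C\eps$.
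\end{lemma}
\begin{proof}
Let
$$k=(x_1-\rho)_+,\qquad\eta=\min\{k/\eps,1\},\qquad\zeta=(s+4-x_1)_+,\qquad v=(\rho-s)\,\zeta\,\eta .$$
Then $v$ vanishes outside $S$ and $0\le v\le Cu$, so $v\in W_0^{1,p}(K,\gamma)$.

Put $\kappa=f(g)/(g')^{p-1}$, which is bounded on $[s,s+6]$. By \eqref{ode}, the logarithmic derivative of $(g')^{p-1}$ is $r-\kappa(r)$. Testing \eqref{weak} with $v\,g'(\rho)^{1-p}$ therefore gives
$$\int\langle J(\nabla\rho),\nabla v\rangle\dg=\int v\,\Big(\rho+(\rho-\kappa(\rho))\big(|\nabla\rho|^p-1\big)\Big)\dg .$$
Subtract the identity $\int\partial_1v\dg=\int x_1v\dg$. Since $\rho<x_1$ on $S$, we obtain
\begin{equation}\label{tested}
\int\langle J(\nabla\rho)-e,\nabla v\rangle\dg\le C\int_S(\rho-s)\big||\nabla\rho|^p-1\big|\dg\le C\eps .
\end{equation}
The last step uses \eqref{elem}, \eqref{ii} and the Cauchy-Schwarz inequality.

Almost everywhere on $S$,
$$\nabla v=\zeta\eta\,\nabla\rho-(\rho-s)\eta\,e-\frac{(\rho-s)\zeta}{\eps}\one_{\{k<\eps\}}(\nabla\rho-e).$$
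By \eqref{elem} and \eqref{ii} again, the second term contributes at most $C\eps$ in absolute value to the left-hand side of \eqref{tested}, and the third at most $C\eps^{-1}\eps^2$. Hence
$$\int_S\zeta\eta\,\langle J(\nabla\rho)-e,\nabla\rho\rangle\dg\le C\eps .$$
For every $\xi$ we have the identity
$$\langle J(\xi)-e,\xi\rangle=F(\xi)-(p-1)(1-\langle\xi,e\rangle).$$
On $S$ we have $\eta\,(1-\partial_1\rho)=\partial_1\Gamma(k)$, where $\Gamma(k)=\int_0^k\min\{z/\eps,1\}\,dz\le k$. Integrating by parts in $x_1$, we conclude that
\begin{align*}
\int_S\zeta\eta\,F(\nabla\rho)\dg&\le C\eps+(p-1)\int\zeta\,\partial_1\Gamma(k)\dg\\
&=C\eps+(p-1)\int_S(x_1\zeta+1)\,\Gamma(k)\dg\le C\eps,
\end{align*}
by \eqref{i}. Finally, $\zeta\eta\ge1$ on the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $Y\ge s$ be a function such that $z=w(Y)$ belongs to $W_0^{1,p}(K\cap H_s,\gamma)$. We use $z$ in the definition of $\Tg(K\cap H_s)$, and as a test function in the equation for $w$. This gives
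$$(p-1)\A_s(K)\le\int_{H_s}\Big(|\nabla z|^p-pR(x_1)\,\partial_1z+(p-1)R(x_1)^{\frac p{p-1}}\Big)\dg .$$
If $R(x_1)$ is replaced by $R(Y)$, the integrand becomes $w'(Y)^pF(\nabla Y)$. Since $R$ is bounded and Lipschitz, and $|\nabla Y|\le C(1+F(\nabla Y))$, it follows that
\begin{equation}\label{G}
\A_s(K)\le C\int_{H_s}G\dg,\qquad G=F(\nabla Y)+\min\{|x_1-Y|,1\}.
\end{equation}

Write $y=x_1-s$ and $M=\eps^{-1/p}$; we may assume $M\ge7$. Let $\theta=\min\{(2(\rho-s)-1)_+,1\}$. We take $Y=\min\{Y_1,Y_2,Y_3\}$, where
$$Y_1=\max\{x_1-\eps,s\},\qquad Y_2=\rho+3(y-2)_+,\qquad Y_3=s+M\theta+M(2-y)_+ .$$
Then $Y=s$ for $y\le\eps$. Also $0\le Y-s\le2M(\rho-s)$, as one sees from $Y_2$ when $y\le2$ and from $Y_3$ when $y\ge2$. So $Y$ is admissible. We estimate the integral of $G$ over three sets which cover $H_s$.

\emph{The set $\{Y=Y_1\}$.} Here $G\le\eps+(p-1)\one_{\{y<\eps\}}$, so the contribution is at most $C\eps$.

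\emph{The set $\{Y=Y_2<Y_1\}$.} Here $\rho+\eps<x_1<s+3$. Where $y\le2$, we have $G\le F(\nabla\rho)+x_1-\rho$. Where $y>2$, we have $G\le C(1+F(\nabla\rho))$ and $\rho-s<6-2y<2$, so this part lies in $H_{s+2}\setminus E_{s+2}$. By Lemma \ref{layer}, \eqref{i} and \eqref{ray}, the contribution is at most $C\eps$.

\emph{The set $\{Y=Y_3<Y_1\}$.} Here $M\theta+M(2-y)_+<y$. So $y>\frac74$, and either $y>M$ or $\rho<s+1$. By \eqref{iii}, the measure of this set is at most $C\eps^2+CM^{-2p}\le C\eps^2$. On it,
$$G\le CM^p\Big(1+\psi(|\nabla\rho|)\one_{\{s+\frac12<\rho<s+1\}}\Big).$$
By Lemma \ref{levels}, the contribution is at most $CM^p\eps^2=C\eps$.

Thus \eqref{G} gives $\A_s(K)\le C\eps$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Exhaust $K$ by non-empty open sets $K_j\Subset K_{j+1}\Subset K$. Then $\Lg(K_j)\to\Lg(K)$ and $\A_s(K_j)\ge\A_s(K)$. Moreover $Q_\alpha(K_j)<Q_\alpha(K_{j+1})$, since a maximizer for $K_{j+1}$ cannot vanish on $K_{j+1}\setminus\overline{K_j}$. So we may assume that $K$ is bounded and $Q_\alpha(K)<Q_\alpha(H_s)$.

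For $\alpha\le\beta<\min\{\Lg(K),\Lg(H_s)\}$, let $q(\beta)=Q_\beta(H_s)-Q_\beta(K)$. By \eqref{deriv} and Proposition \ref{compare}, $q'\ge0$ wherever $q>0$. Since $q(\alpha)>0$, the function $q$ stays positive. As $Q_\beta(K)\to\infty$ when $\beta\uparrow\Lg(K)$, we recover the implication
\begin{equation}\label{qual}
Q_\alpha(K)<Q_\alpha(H_s)\quad\Longrightarrow\quad\Lg(K)\ge\Lg(H_s).
\end{equation}

Now take $\bar\beta=\frac12(\alpha+\Lg(H_s))$. By Proposition \ref{compare} and Theorem \ref{key}, $q'\ge c\A_s(K)^2$ on $[\alpha,\bar\beta]$. Hence $q(\bar\beta)>c\A_s(K)^2$. By Lemma \ref{half}(1), if $\tau=c'\A_s(K)^2$ with a small constant $c'$, then $\tau\le1$ and
$$Q_{\bar\beta}(K)<Q_{\bar\beta}(H_{s+\tau}).$$
Apply \eqref{qual} with $\bar\beta$ and $s+\tau$ in place of $\alpha$ and $s$, and then Lemma \ref{half}(2):
$$\Lg(K)\ge\Lg(H_{s+\tau})\ge\Lg(H_s)+c\,\A_s(K)^2 .$$

\emph{Optimality.} Let $n\geq2$; constants may now depend on $n$. Take $\vartheta\in C_c^\infty(0,\infty)$ with $\vartheta(r)=r$ on $[|s|+1,|s|+2]$. Let $\Theta_t$ rotate each point $x$ in the $(x_1,x_2)$-plane by the angle $-t\vartheta(|x|)$, where $t>0$ is small. This map preserves $\gamma$. Put $K_t=\Theta_t^{-1}(H_s)$. By \eqref{SV}, $Q_\alpha(K_t)\le Q_\alpha(H_s)$.

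For $v=v(x_1)$, the change of variables $X=\Theta_t(x)$ gives
$$\int|\nabla(v\circ\Theta_t)|^p\dg=\int|v'(X_1)|^p\Big(1+2t\vartheta'(|X|)\frac{X_1X_2}{|X|}+t^2\vartheta'(|X|)^2X_2^2\Big)^{p/2}\dg .$$
The first-order term in $t$ is odd in $X_2$, so this is at most $(1+Ct^2)\int|\nabla v|^p\dg$. Therefore
$$\Lg(K_t)\le\Lg(H_s)+Ct^2,\qquad \Tg(K_t)\ge\Tg(H_s)-Ct^2 .$$
For $|s|+1\le r\le|s|+2$, the sets $K_t$ and $H_{\omega,s}$ meet the sphere $\{|x|=r\}$ in congruent caps, with directions $e_t(r)=(\cos tr,\sin tr,0,\dots,0)$ and $\omega$. Comparing barycenters shows that the symmetric difference of these caps has area at least $c|e_t(r)-\omega|$. Integrating in $r$, we get
$$2\gamma(H_{\omega,s}\setminus K_t)=\gamma(K_t\triangle H_{\omega,s})\ge ct\qquad\text{for every }\omega .$$
By Lemma \ref{half}(3), $\A_s(K_t)\ge ct$.
\end{proof}

\begin{remark}
The exponent is also optimal under the normalization $Q_\alpha(K)=Q_\alpha(H)$. If $Q_\alpha(H_{s_t})=Q_\alpha(K_t)$, then $s_t\geq s$ and $\Lg(H_s)\le\Lg(H_{s_t})\le\Lg(K_t)$. So $s_t-s=O(t^2)$ by Lemma \ref{half}(2), and still $\A_{s_t}(K_t)\ge ct$.
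\end{remark}

\begin{proof}[Proof of Corollary \ref{equal}]
Removing a set of zero $p$-capacity does not change the Sobolev space, which gives one direction. Conversely, let $\A_s(K)=0$, and take a minimizing sequence $\omega_j\to\omega$. The torsion functions of $K\cap H_{\omega_j,s}$ are bounded in $W_0^{1,p}(K,\gamma)$. They lie below $w(\langle x,\omega_j\rangle)$, and their integrals tend to $\Tg(H_s)$. So they converge in $L^1$ to $w(\langle x,\omega\rangle)$, which therefore belongs to $W_0^{1,p}(K,\gamma)$.

This function dominates, up to a constant, every function in $C_c^\infty(H_{\omega,s})$. Hence $W_0^{1,p}(H_{\omega,s},\gamma)\subset W_0^{1,p}(K,\gamma)$. Since $Q_\alpha(K)\le Q_\alpha(H_s)$, the maximizer for $H_{\omega,s}$ is also a maximizer for $K$. It cannot vanish on an open subset of $K$, so $K\subset H_{\omega,s}$. Thus the two Sobolev spaces coincide, which means that $H_{\omega,s}\setminus K$ has zero $p$-capacity.
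\end{proof}

\begin{proof}[Proof of Corollary \ref{FK}]
By Lemma \ref{half}(3), $\inf_\omega\gamma(K\triangle H_{\omega,s})\le C\A_s(K)$. So the bound for $\Lg$ follows from \eqref{SV} and Theorem \ref{main} with $\alpha=0$.

For $\Tg$, by exhaustion it suffices to bound $\A_s(K)^2$ for bounded $K$ with $\gamma(K)\le\gamma(H_s)$. Take $\beta=0$. Then $a(s)=0$, and $a'\le w'$ on $(s,\infty)$ by \eqref{talenti}. Hence $\ell=m\le m_H=\ell_H$, and
$$\D\le\int_0^\infty(m_H-m)=\Tg(H_s)-\Tg(K).$$
Now apply Theorem \ref{key}. The sets $K_t$ above show optimality.
\end{proof}

\section{The Lebesgue case}

Theorem \ref{BBJ} is replaced by the inequality of Fusco and Julin \cite{FJ}. For $\omega\in\Rn$, put $h_\omega(x)=-|x-\omega|$. For every set $E$ of finite measure and perimeter,
\begin{equation}\label{FJ}
\min_{\omega\in\Rn}\ \frac12\int_{\partial^*E}|\nu-\nabla h_\omega|^2\,d\mathcal H^{n-1}\le C_n\big(P(E)-I(|E|)\big).
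\end{equation}
Here $P$ is the Euclidean perimeter, and $I(m)$ is the perimeter of a ball of volume $m$.

\begin{proof}[Proof of Theorem \ref{leb}]
Constants may now depend on $n$. By scaling, assume that $B$ has radius $10$, and set $s=-10$. For $r<0$, let $H_{\omega,r}=\{h_\omega>r\}$ and $H_r=H_{0,r}$, and put
$$\bP(r)=|H_r|,\qquad\varphi(r)=P(H_r),\qquad V(r)=-\frac{\varphi'(r)}{\varphi(r)}=\frac{n-1}{|r|}.$$
We repeat Sections 2--4 with the following substitutions. The function $h=h_0$ replaces $x_1$, the unit field $e(x)=\nabla h(x)$ replaces $e$ (also in the definition of $F$), and $\langle e,\nabla\cdot\rangle$ replaces $\partial_1$. One-dimensional integrals end at $0$ instead of $\infty$. Schwarz rearrangement replaces Ehrhard rearrangement, and translations replace rotations.

The facts in Section 2.2 hold for bounded sets and balls. Formulas \eqref{ode} and \eqref{gprime}, Lemma \ref{half} and Section 3 carry over, now with $R(r)=|r|/n$; part (2) of Lemma \ref{half} follows from scaling. Section 4 needs the following four changes.

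\emph{(a) The functionals $\Delta_\omega$.} Replace $\langle b(E),\omega\rangle$ by $\int_EV(h_\omega)\,dx$, which is at most $I(|E|)$. By the divergence theorem, \eqref{excess} holds with $\nabla h_\omega$ in place of $\omega$. Inequality \eqref{Ilip} is unchanged, and $P(E_r)\le C(1+\Delta(r))$. The computation \eqref{strong} becomes
$$\int_{E_r\triangle H_{\omega,r}}|V(h_\omega)-V(r)|\,dx\le C\Delta_\omega(r).$$
Since $|V(h_\omega)-V(r)|\ge c\min\{|h_\omega-r|,1\}$, estimate \eqref{fraenkel} holds whenever $\Delta_\omega(r)\le1$. Lemma \ref{levels} follows as before, with \eqref{FJ} in the last step.

\emph{(b) Lemma \ref{direction}.} Translate $K$ so that $\omega(r_*)=0$, and use rays from the origin instead of lines. The polar Jacobian is comparable to $1$ on $\{s\le h\le s+6\}$, and $H_s$ has finite measure, so the proofs of \eqref{ray} and \eqref{i} are unchanged. In place of \eqref{angle} we have $|H_r\setminus H_{\omega,r}|\ge c\min\{|\omega|,1\}$. Thus \eqref{omega} becomes
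$$\min\{|\omega(r)|,1\}\le C\eps/\sqrt{r-s}+C\sqrt{\Delta(r)},$$
which is trivial when $\Delta(r)>1$. On $\{h<s+4\}=\{|x|>6\}$ we have $|\nabla h-\nabla h_\omega|\le C\min\{|\omega|,1\}$. Therefore
\begin{align*}
\int_{\partial^*E_r\cap\{h<s+4\}}|\nu-e|^2\,d\mathcal H^{n-1}&\le4\Delta(r)+CP(E_r)\min\{|\omega(r)|^2,1\}\\
&\le C\Delta(r)+\frac{C\eps^2}{r-s}.
\end{align*}
Inserting this in \eqref{co} and using Lemma \ref{levels} gives \eqref{ii}. For \eqref{iii}, pick $r\in(s+1,s+\frac32)$ with $\Delta(r)\le C\eps^2$. Then $|\omega(r)|\le C\eps\le\frac18$. So the set in \eqref{iii} is disjoint from $E_r$, and $h_{\omega(r)}-r\ge\frac18$ on it. Now apply the inequality displayed in (a).

\emph{(c) Lemma \ref{layer}.} Integration by parts reads $\int\langle e,\nabla v\rangle\,dx=\int V(h)v\,dx$, and the logarithmic derivative of $(g')^{p-1}$ is $V-\kappa$. So the coefficients $\rho$ and $x_1$ produced by these two identities become $V(\rho)$ and $V(h)$. We used only that they are bounded on $S$ and that the first is the smaller one. This is still true, since $V$ is increasing.

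\emph{(d) The proof of Theorem \ref{key}.} On $H_s$ we have $s\le Y\le h\le0$, and $R$ is bounded and Lipschitz on $[s,0]$. The set $\{y>M\}$ is empty for small $\eps$. The rest is unchanged.

The inequality in Theorem \ref{leb} now follows exactly as in the proof of Theorem \ref{main}. By Lemma \ref{half}(3) and \eqref{SV}, a smaller exponent would give the Faber-Krahn inequality with a power of the Fraenkel asymmetry smaller than $2$. This fails for nearly spherical ellipsoids, see \cite{BDV,FZ}.
\end{proof}

\end{document}
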